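\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\underline{X}}
\newcommand{\U}{\underline{U}}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\ZZ}{Zer}
\DeclareMathOperator{\td}{td}

\begin{document}

\title[Components of exponential hypersurfaces]
{A short proof of the Riener--Vorobjov theorem on real exponential hypersurfaces}
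\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a polynomial in $2n$ variables over a real algebraic extension of $\Q$, with
irreducible real zero set, and suppose that the equation
$P(x_1,\ldots,x_n,e^{x_1},\ldots,e^{x_n})=0$ defines a reducible hypersurface in $\R^n$.
Riener and Vorobjov deduced from Schanuel's conjecture that all components of
dimension $n-1$ of this hypersurface are rational hyperplanes through the origin.
We give a two-page proof, which does not need the conjecture.
A chain of prime ideals reduces the theorem to a statement about one analytic function,
and that statement is proved by differentiation.
The only arithmetic input is the Hermite--Lindemann theorem.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple explanation of a phenomenon discovered by
Riener and Vorobjov \cite{RV}: when exponentials are substituted into an irreducible
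algebraic equation, the resulting hypersurface can split only in a very special way.

We keep the notation of \cite{RV}.
Let $\K\subset\R$ be a field algebraic over $\Q$, and write $\X=(X_1,\ldots,X_n)$,
$\U=(U_1,\ldots,U_n)$.
For $\x\in\R^n$ put $e^{\x}=(e^{x_1},\ldots,e^{x_n})$, and for $Q\in\K[\X,\U]$ let $E(Q)$
be the function $\x\mapsto Q(\x,e^{\x})$.
Real zero sets are denoted by $\ZZ(\cdot)$.
The sets $\ZZ(E(Q))\subset\R^n$ are called \emph{exponential sets}.
A non-empty exponential set is \emph{irreducible} if it is not a union of two proper
exponential subsets, and the \emph{irreducible components} of an exponential set are its
maximal irreducible exponential subsets.
Irreducibility of real algebraic sets is also understood over $\K$; it follows from
irreducibility over $\R$.

The \emph{dimension} of an exponential set is the largest dimension of a real analytic
submanifold of $\R^n$ contained in it.
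In \cite{RV} the maximum is taken over the strata of a finite stratification.
This gives the same number, since a manifold is never covered by finitely many manifolds
of smaller dimension.

We prove the following statement.
It is \cite[Theorem~1.1]{RV} with the assumption of Schanuel's conjecture deleted.

\begin{theorem}\label{thm:main}
Suppose that $P\in\K[\X,\U]$ has an irreducible zero set $\ZZ(P)\subset\R^{2n}$, and that
$V:=\ZZ(E(P))$ has dimension $n-1$.
If $V$ is reducible, then each irreducible component of $V$ of dimension $n-1$ is a
rational hyperplane through the origin.
\end{theorem}

Here are two examples to keep in mind.

\begin{example}
This is a variant of \cite[Example~1.3]{RV}.
Take
$$P=X_1(U_1-U_2)+(X_1-X_2)(U_1-1).$$
This polynomial has degree one in $\U$, with coprime coefficients, so it is irreducible
over $\R$.
It changes sign, hence $\ZZ(P)$ is irreducible \cite[Theorem~4.5.1]{BCR}.
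Both summands of $E(P)$ have the sign of $x_1(x_1-x_2)$.
Therefore $V$ is the union of the lines $x_1=0$ and $x_1=x_2$.
\end{example}

\begin{example}
The equation $e^x=2x+1$ defines an irreducible two-point subset of $\R$
\cite[Example~1.2]{RV}, which properly contains the hyperplane $\{0\}$.
Thus, to prove the theorem it is not enough to find a rational hyperplane inside
a component.
\end{example}

The proof in \cite{RV} builds a theory of singular loci of exponential sets to control
points of small local dimension.
It then treats components that are algebraic in top dimension by the
Lindemann--Weierstrass theorem, and excludes the others by Schanuel's conjecture.
The case of a single exponential is settled there unconditionally, by a separate argument.
A proof of Schanuel's conjecture was announced by OpenAI in December 2026
(see \cite[Remark~1]{Lawton}); we make no use of it.

Our proof needs neither singular loci nor a division into cases.
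We take a small piece of a component, the graph of a function $\varphi$ of $n-1$ variables.
One count of transcendence degrees (Section~\ref{sec:main}) shows both that this piece
determines the component, and that $\varphi$ and $e^{\varphi}$ are algebraic over the
variables and their exponentials.
Such a function is a rational linear form (Proposition~\ref{prop:linear}).

That proposition is not new as a statement.
It can be deduced from the Hermite--Lindemann theorem together with Ax's theorem \cite{Ax}
or Risch's structure theorem \cite{Risch}.
We use neither of the last two results and prove it directly, with classical ideas.
Treating $e^{\x}$ as an independent variable in an algebraic identity is Liouville's
principle (see \cite{Ritt}).
Producing constants by differentiation, and recognizing them as rational from residues, is
the mechanism of \cite{Ax} and \cite{Rosenlicht}; in our situation it becomes a short
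computation in coordinates.

Beyond basic algebra and analysis, the proof uses three textbook facts.
\begin{enumerate}
\item[(A)] \emph{Hermite--Lindemann.}
If $\alpha$ and $e^{\alpha}$ are both algebraic numbers, then $\alpha=0$
\cite[Theorem~1.4]{Baker}.
\item[(B)] \emph{Newton--Puiseux.}
If $k$ is an algebraically closed field of characteristic zero, then so is the field
$\bigcup_{N\ge1}k((t^{1/N}))$ of Puiseux series \cite[Corollary~13.15]{Eisenbud}.
\item[(C)] For a prime ideal $\mathfrak a\subset\K[\X,\U]$, let $\td(\mathfrak a)$ be the
transcendence degree of $\K[\X,\U]/\mathfrak a$ over $\K$.
If $\mathfrak a\subsetneq\mathfrak b$ are prime, then $\td(\mathfrak b)<\td(\mathfrak a)$
\cite[Theorem~I.1.8A]{Hartshorne}.
\end{enumerate}

\section{Algebraic functions and exponentials}\label{sec:functions}

This section is devoted to Proposition~\ref{prop:linear}.
Here the tuples $\X$, $\U$, $\x$ have length $m\ge0$.
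All balls are open, and ``analytic'' means real analytic.
Recall that the analytic functions on a ball form an integral domain.

\begin{definition}
Let $\mathbb F$ be $\K$ or $\R$.
An analytic function on a ball $\Omega\subset\R^{2m}$ is \emph{$\mathbb F$-Nash} if it is
algebraic over the field $\mathbb F(\X,\U)$.
\end{definition}

This class is closed under sums, products, and rational powers of positive functions.
It is also closed under partial derivatives: differentiating the minimal equation of $F$
shows that they lie in $\mathbb F(\X,\U,F)$.

\begin{lemma}\label{le:principle}
Let $B\subset\R^m$ be a ball, and let $\Omega\subset\R^{2m}$ be a ball containing
$\Gamma:=\{(\x,e^{\x})\mid\x\in B\}$.
An $\R$-Nash function $F$ on $\Omega$ that vanishes on $\Gamma$ is zero.
In particular, the functions $x_1,\ldots,x_m,e^{x_1},\ldots,e^{x_m}$ on $B$ are
algebraically independent over $\R$.
\end{lemma}

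\begin{proof}
First let $F$ be a polynomial.
The entire function $F(\x,e^{\x})$ vanishes on $B$, hence on $\mathbb C^m$.
So, for each $\x\in\R^m$, the polynomial $F(\X,e^{\x})$ vanishes on
$\x+2\pi i\,\mathbb Z^m$ and must be zero.
Since $e^{\x}$ ranges over an open set, $F=0$.

Now suppose that $F$ is Nash and non-zero.
Its minimal equation has the form $Q_dF^d+\cdots+Q_1F+Q_0=0$ with $Q_i\in\R[\X,\U]$ and
$Q_0\neq0$.
Then $Q_0$ vanishes on $\Gamma$, contrary to the polynomial case.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $\varphi$ be an analytic function on a ball $B\subset\R^m$.
If $\varphi$ and $e^{\varphi}$ are both algebraic over the field of functions
$\K(\x,e^{\x})$, then $\varphi=c_1x_1+\cdots+c_mx_m$ with $c_1,\ldots,c_m\in\Q$.
\end{proposition}

\begin{proof}
For $m=0$ this is (A), so let $m\ge1$.
By analytic continuation, we may replace $B$ by any smaller ball.

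\emph{Step 1: passing to independent variables.}
For $h\in\{\varphi,e^{\varphi}\}$ choose a non-zero $R_h\in\K[\X,\U,Y]$, of least degree in
$Y$, such that $R_h(\x,e^{\x},h(\x))=0$ on $B$.
This degree is positive by Lemma~\ref{le:principle}.
By minimality, neither of the two functions
$(\partial R_h/\partial Y)(\x,e^{\x},h(\x))$ is identically zero, so both are non-zero at
some $\ba\in B$.
The implicit function theorem gives $\K$-Nash functions $\Phi$ and $W$ on a ball $\Omega$
centred at $(\ba,e^{\ba})$ such that, for $\x$ near $\ba$,
$$\Phi(\x,e^{\x})=\varphi(\x),\qquad W(\x,e^{\x})=e^{\varphi(\x)}.$$
Shrink $\Omega$ so that $W,U_1,\ldots,U_m$ are positive on it.
Then shrink $B$ so that these equalities hold on $B$ and
$\Gamma=\{(\x,e^{\x})\mid\x\in B\}$ lies in $\Omega$.

\emph{Step 2: differentiating.}
The operators
$$\theta_j:=U_j\frac{\partial}{\partial U_j},\qquad
D_j:=\frac{\partial}{\partial X_j}+\theta_j\qquad(1\le j\le m)$$
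commute with one another, and every analytic function $F$ on $\Omega$ satisfies
\begin{equation}\label{eq:chainrule}
(D_jF)(\x,e^{\x})=\frac{\partial}{\partial x_j}\bigl(F(\x,e^{\x})\bigr).
\end{equation}
The function $G:=\log W-\Phi$ vanishes on $\Gamma$, and its first partial derivatives are
Nash.
By \eqref{eq:chainrule} each $D_iG$ vanishes on $\Gamma$, so $D_iG=0$ on $\Omega$ by
Lemma~\ref{le:principle}.
Hence $D_i\theta_jG=\theta_jD_iG=0$ for all $i,j$, and by \eqref{eq:chainrule} the function
$\theta_jG$ takes a constant value $c_j\in\R$ on $\Gamma$.
Applying Lemma~\ref{le:principle} to $\theta_jG-c_j$, we get on all of $\Omega$
\begin{equation}\label{eq:constants}
c_j=\theta_jG=\frac{\theta_jW}{W}-\theta_j\Phi .
\end{equation}
Since $D_jG=0$, also $\partial G/\partial X_j=-c_j$.
Thus $G$ and $\sum_jc_j(\log U_j-X_j)$ have the same gradient.
Both vanish on $\Gamma$, so they are equal.
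In other words,
\begin{equation}\label{eq:psi}
\Psi:=\Phi-\sum_{j}c_jX_j\qquad\text{satisfies}\qquad
e^{\Psi}=W\prod_{j}U_j^{-c_j}.
\end{equation}

\emph{Step 3: the numbers $c_j$ are rational.}
Fix $j$ and put $t=U_j$.
Let $k$ be an algebraic closure of the field of real rational functions in the other
$2m-1$ variables.
By (B), the field $\R(\X,\U,\Phi,W)$ embeds over $\R(\X,\U)$ into the field of Puiseux
series in $t$ over $k$.
Under this embedding $\theta_j$ becomes $t\,d/dt$, because the two derivations agree on
$\R(\X,\U)$, and derivations extend uniquely to algebraic extensions in characteristic
zero.
Let $bt^q$, with $b\in k\setminus\{0\}$ and $q\in\Q$, be the lowest term of $W$.
Then $\theta_jW/W$ has constant term $q$, while $\theta_j\Phi=t\,d\Phi/dt$ has constant
term $0$.
By \eqref{eq:constants}, $c_j=q$.

\emph{Step 4: the function $\Psi$ is zero.}
By Step~3 and \eqref{eq:psi}, both $\Psi$ and $e^{\Psi}$ are $\K$-Nash.
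Fix for each of them a non-trivial equation with coefficients in $\K[\X,\U]$.
The points of $\Omega\cap\Q^{2m}$ at which neither leading coefficient vanishes are dense
in $\Omega$.
At such a point the values of $\Psi$ and $e^{\Psi}$ are algebraic numbers, so $\Psi$
vanishes there by (A).
Hence $\Psi=0$, and restriction to $\Gamma$ gives $\varphi=\sum_jc_jx_j$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

For a subset $S\subset\R^n$ consider the ideal
$$J(S):=\{Q\in\K[\X,\U]\mid E(Q)\text{ vanishes on }S\}.$$
An exponential set $S$ is determined by $J(S)$, being the common zero set of the functions
$E(Q)$ with $Q\in J(S)$.
If $S$ is irreducible, then $J(S)$ is prime: when $Q_1Q_2\in J(S)$, the two exponential
sets $S\cap\ZZ(E(Q_i))$ cover $S$, so one of them equals $S$.
For the same reason, the ideal $\p\subset\K[\X,\U]$ of polynomials vanishing on the
irreducible set $\ZZ(P)$ is prime.

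\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be an irreducible component of $V$ of dimension $n-1$.
After renumbering the coordinates, $T$ contains the graph $M$ of an analytic function
$x_n=\varphi(\x')$, where $\x'=(x_1,\ldots,x_{n-1})$ ranges over a ball.
(For $n=1$ the graph is a point.)
The quotient $\K[\X,\U]/J(M)$ is the ring of analytic functions
$\K[\x',e^{\x'},\varphi,e^{\varphi}]$ on this ball.
So $J(M)$ is prime, and $\td(J(M))\ge2n-2$ by Lemma~\ref{le:principle}.

We have a chain of prime ideals
$$(0)\subsetneq\p\subsetneq J(T)\subseteq J(M).$$
Indeed, $P\in\p$, and $P\ne0$ because $V\ne\R^n$.
Further, $\p\subseteq J(V)\subsetneq J(T)$, because $V$ is reducible and so $T\ne V$.
The zero ideal has $\td=2n$, hence (C) gives
$$2n-2\le\td(J(M))\le\td(J(T))\le2n-2 .$$
Equality holds throughout, which has two consequences.
First, $J(T)=J(M)$, by (C).
Second, $\varphi$ and $e^{\varphi}$ are algebraic over $\K(\x',e^{\x'})$.

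By Proposition~\ref{prop:linear}, $M$ is a non-empty open subset of a rational hyperplane
$H$ through the origin.
Analytic continuation gives $J(H)=J(M)=J(T)$.
Since $H$ and $T$ are both exponential sets, $T=H$.
\end{proof}

\begin{remark}
If one grants Schanuel's conjecture, as in \cite{RV}, then the proof of
Proposition~\ref{prop:linear} can be replaced by the following paragraph, which uses the
specialization idea of \cite[Lemma~5.1]{RV}.
The conjecture says that $\Q(\y,e^{\y})$ has transcendence degree at least $r$ whenever
$\y\in\R^r$ has $\Q$-linearly independent coordinates.

Take $R_{\varphi}$ and $R_{e^{\varphi}}$ as in the first sentence of Step~1, and write
$R_{e^{\varphi}}=\sum_\nu S_\nu(\X)\,U_1^{\nu_1}\cdots U_m^{\nu_m}Y^{\nu_{m+1}}$.
Consider the points $\ba\in B$ with algebraic, $\Q$-linearly independent coordinates such
that the leading coefficients in $Y$ of both polynomials are non-zero at $(\ba,e^{\ba})$.
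By Lemma~\ref{le:principle} they are dense in $B$.
For $\bb=(\ba,\varphi(\ba))$, the field $\Q(\bb,e^{\bb})$ is algebraic over $\Q(e^{\ba})$.
The conjecture forces $\varphi(\ba)$ to be a rational combination of the $a_j$, so $\bb$
has algebraic coordinates.
Now $\sum_\nu S_\nu(\ba)e^{\nu\cdot\bb}=0$, and not all $S_\nu(\ba)$ vanish.
Exponentials of distinct algebraic numbers are linearly independent over the algebraic
numbers \cite[Theorem~1.4]{Baker}, so $(\nu-\mu)\cdot\bb=0$ for two exponents $\nu\ne\mu$
of the sum.
Hence the product of the finitely many analytic functions
$(\nu-\mu)\cdot(\x,\varphi(\x))$ vanishes on a dense set.
One of them is therefore zero, and $\varphi$ is a rational linear form.
\end{remark}

We also recover, now unconditionally, the description in \cite{RV} of the hyperplanes that
can occur.
Write $P=\sum_{\nu\in N}A_\nu(\X)\,\U^{\nu}$, where $N\subset\mathbb Z_{\ge0}^n$ and all
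$A_\nu$ are non-zero.

\begin{corollary}\label{cor:monomials}
In Theorem~\ref{thm:main}, let $V$ be reducible.
Then every component $T$ of dimension $n-1$ has an equation $(\nu-\mu)\cdot\x=0$ with
distinct $\nu,\mu\in N$.
In particular, if $P\in\K[\X,U_1]$, then $T=\ZZ(X_1)$.
\end{corollary}

\begin{proof}
By the theorem, $T=\ZZ(\ell)=\{C\y\mid\y\in\R^{n-1}\}$ for a rational linear form $\ell$
and an integer matrix $C$.
Thus $\sum_{\nu}A_\nu(C\y)\,e^{\nu\cdot C\y}=0$ for all $\y$.
Suppose that the linear forms $\nu\cdot C\y$, $\nu\in N$, are pairwise distinct.
Then their exponentials are distinct Laurent monomials in $e^{\y}$, and by
Lemma~\ref{le:principle} every $A_\nu$ vanishes on $T$.
So $T\times\R^n\subset\ZZ(P)$, whence $(0)\subsetneq\p\subseteq(\ell)$.
By (C), $\p=(\ell)$.
But then $\ell$ vanishes on $V$, and $V=T$ is irreducible.
This contradiction shows that $(\nu-\mu)\cdot\x$ vanishes on $T$ for some $\nu\ne\mu$
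in $N$.
\end{proof}

\section{Open questions}

The count in Section~\ref{sec:main} is exact because $M$ has codimension one.
For that reason it does not answer the following two questions from \cite[Section~6]{RV}.
\medskip

1.\quad
Suppose that $\ZZ(P)$ is irreducible, that $V$ is reducible of dimension $m<n-1$, and that
$\dim\ZZ(P)\le m+n$.
Must each $m$-dimensional component of $V$ lie in a rational hyperplane through the origin?
\medskip

2.\quad
Corollary~\ref{cor:monomials} bounds the number of components of dimension $n-1$.
Is the number of components of all dimensions at most $(c\deg P)^n$, for an absolute
constant $c$?

\end{document}
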